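\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\un}{\mathbf 1}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\gtw}[1]{\{#1\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Constructible motives and the homotopy $t$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, every constructible rational motive with non-zero
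Betti realization is unbounded for the stable homotopy $t$-structure, and its
truncations in high degrees are not constructible. We extend this to the
$\delta$-homotopy $t$-structure over a base. We also show that motives do not
form the derived category of homotopy modules, and that homotopy invariant
sheaves with transfers do not form a locally coherent category.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent\textbf{Background.}
Bondarko and D\'eglise \cite{BD} attach a $t$-structure on motives to any
scheme with a dimension function $\delta$. It has an effective and a stable
version, and it shares many formal properties with the perverse
$t$-structure. Its finiteness properties are much less understood.

In the effective version they expect constructible motives to be bounded
\cite[Ex. 3.3.3]{BD}. Over a field, this is a weak form of the
Beilinson--Soul\'e conjecture. In the stable version they observe that the unit
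object over $\QQ$ is unbounded \cite[Ex. 3.3.2]{BD}. They also introduce
several finiteness conditions on the heart, following \cite{Deg}, and leave
their comparison open \cite[Rem. 4.2.11]{BD}.

The effective boundedness conjecture is by far the most important of these
questions, and \emph{this paper does not settle it}. Our results are more
modest. They show that the other finiteness properties suggested by the
perverse analogy fail in characteristic zero.

\bigskip
\noindent\textbf{The stable case.}
The behaviour of the unit object turns out to be the general rule.

\begin{thmi}[Th. \ref{thm:unbounded}, Th. \ref{thm:trunc},
Cor. \ref{cor:base}]
Let $k$ be a subfield of $\CC$ and $M$ a constructible rational motive over
$k$ with non-zero Betti realization.
\begin{enumerate}
\item There is an integer $c$ such that, for every $n\geq 2$, the interval
$[n-c,n+c]$ contains an integer $i$ with $H_i(M)\neq 0$.
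\item For all large $i$, neither $\tau_{\leq i}M$ nor $\tau_{>i}M$ is
constructible.
\end{enumerate}
Both assertions extend to the $\delta$-homotopy $t$-structure over a base,
provided $i_x^!M$ has non-zero Betti realization for one point $x$ of
characteristic zero.
\end{thmi}

So a bounded constructible motive has zero realization. The conservativity
conjecture predicts that it is then zero.

Beilinson's theorem on the derived category of perverse sheaves \cite{Bei} has
no stable analogue either.

\begin{thmi}[Prop. \ref{prop:derived}]
For $k\subset\CC$, there is no $t$-exact equivalence between $\DM(k)$ and the
derived category of its homotopy heart.
\end{thmi}

\noindent\textbf{The effective case.}
Whether or not effective constructible motives are bounded, their homology
sheaves can be large.

\begin{thmi}[Th. \ref{thm:coherent}]
Let $k$ be a perfect field which is not algebraic over a finite field. The
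category of rational homotopy invariant sheaves with transfers over $k$ is not
locally coherent. Moreover, some effective constructible Tate motive has a
homology sheaf which is not finitely generated.
\end{thmi}

\noindent\textbf{Earlier work.}
The use of regulators to detect high homology is taken from
\cite[Ex. 3.3.2]{BD}. To reach arbitrary motives, including those of Euler
characteristic zero, we take a trace in a single cohomological degree of the
Hodge realization. The closest non-finiteness result known to us is due to
Ayoub \cite{Ayo}. He uses Griffiths groups to show that the slice filtration
does not preserve constructible motives.

\section*{Detailed plan}
Section 1 collects the facts we need on the homotopy $t$-structure and the
Hodge realization. Section 2 proves the first theorem. Section 3 deals with
the stable and effective hearts.

\section*{Conventions}
All motives, sheaves and $K$-groups have rational coefficients. We use
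homological indexing for $t$-structures and put $M\gtw n=M(n)[n]$.
\emph{Constructible} means compact, and $\DM_c$ is the category of
constructible motives.

An object of a Grothendieck abelian category is \emph{finitely generated} if
it is not a filtered union of proper subobjects. It is \emph{finitely
presented} if the functor it corepresents commutes with filtered colimits. In
a locally coherent category, a morphism between finitely presented objects has
a finitely generated kernel.

\section{Preliminaries}

\begin{num}\label{num:t}
Let $k$ be a perfect field. We recall the following from \cite{Deg} and
\cite[\S2.3]{BD}. The motives $M(X)\gtw m$, for $X$ smooth and $m\in\ZZ$, are
compact generators of $\DM(k)$. They generate $\DM(k)_{\geq 0}$ under
extensions, suspensions and coproducts.

The heart is the Grothendieck abelian category of homotopy modules. The
component $H_i(M)_m$ of $H_i(M)$ is the Nisnevich sheaf associated with
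$X\mapsto\Hom(M(X)\gtw{-m}[i],M)$. The descent spectral sequence gives the
group $\Hom(M(X)\gtw{-m}[s],M)$ a finite filtration whose graded pieces are
subquotients of
\begin{equation}\label{eq:descent}
H^q_{\mathrm{Nis}}\big(X,H_{s+q}(M)_m\big),\qquad 0\leq q\leq\dim X.
\end{equation}
\end{num}

\begin{num}\label{num:hodge}
Let $k\subset\CC$. The Hodge realization (see \cite{Hub}, composed with
duality) is a symmetric monoidal triangulated functor
$$
R:\DM_c(k)\longrightarrow \mathrm D^b(\MHS)
$$
which lifts the Betti realization. The object $H_iR(M(X))$ is the dual of
Deligne's mixed Hodge structure $H^i(X(\CC),\QQ)$. We use three classical
facts.
\begin{itemize}
\item[(H1)] The category $\MHS$ has homological dimension one \cite{Bei2}. So
every object of $\mathrm D^b(\MHS)$ is the sum of its shifted homology objects.
\item[(H2)] For $X$ smooth, $\gr_F^mH^j(X(\CC),\CC)=0$ if $m>j$ \cite{Del}.
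\item[(H3)] For each $n\geq 2$ there is a morphism $b_n:\un\to\un(n)[1]$ in
$\DM_c(\QQ(\sqrt{-1}))$ with $R(b_n)\neq 0$.
\end{itemize}
The last fact is the non-vanishing of Beilinson's regulator on
$K_{2n-1}(\QQ(\sqrt{-1}))$. It follows from Borel's theorem and the comparison
of the two regulators; see \cite{Bur}.
\end{num}

\section{Homology of constructible motives}

In this section $k$ is a subfield of $\CC$ and $k'=k(\sqrt{-1})$. We still
write $b_n$ for the pullback of $b_n$ to $k'$.

\begin{lm}\label{lm:trace}
Let $M\in\DM_c(k')$ satisfy $R(M)\neq 0$. Then the morphism
$1_M\otimes b_n:M\to M(n)[1]$ is non-zero for every $n\geq 2$.
\end{lm}
\begin{proof}
Choose $j$ such that $H=H_jR(M)$ is non-zero. By (H1), $H[j]$ is a direct
factor of $R(M)$. Hence $1_M\otimes b_n=0$ would imply $1_H\otimes R(b_n)=0$.
But the composite
$$
\QQ\xrightarrow{\ \mathrm{coev}\ }H^\vee\otimes H
\xrightarrow{\ 1\otimes 1_H\otimes R(b_n)\ }H^\vee\otimes H(n)[1]
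\xrightarrow{\ \mathrm{ev}\ }\QQ(n)[1]
$$
equals $\dim(H)\cdot R(b_n)$, which is non-zero by (H3).
\end{proof}

\begin{thm}\label{thm:unbounded}
Let $M\in\DM_c(k)$ satisfy $R(M)\neq 0$. There is an integer $c$ such that,
for every $n\geq 2$, one has $H_i(M)\neq 0$ for some $i$ with $|i-n|\leq c$.
\end{thm}
\begin{proof}
Being compact, $M_{k'}$ is a direct factor of a finite iterated extension of
motives $M(X_\alpha)\gtw{m_\alpha}[s_\alpha]$, with $X_\alpha$ smooth over
$k'$. Put $c=1+\max_\alpha(|s_\alpha|+\dim X_\alpha)$.

Lemma \ref{lm:trace} gives a non-zero morphism
$M_{k'}\gtw{-n}[n-1]\to M_{k'}$. So for some index $\alpha$,
$$
\Hom_{\DM(k)}\big(M(X_\alpha)\gtw{m_\alpha-n}[s_\alpha+n-1],M\big)\neq 0.
$$
Here we have used adjunction to regard $X_\alpha$ as a smooth $k$-scheme. By
\eqref{eq:descent}, $H_{s_\alpha+n-1+q}(M)\neq 0$ for some $q$ between $0$ and
$\dim X_\alpha$.
\end{proof}

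\begin{num}
To treat truncations, we must show that they keep part of the realization.
Consider the homological functor
$$
h(N)=\gr_F^0\big(H_0R(N)\otimes\CC\big)
$$
on $\DM_c(k)$. Since $\DM(k)$ is compactly generated, $h$ extends to a
homological functor on $\DM(k)$ which commutes with coproducts
\cite[\S2]{Kra}. We denote the extension by $h$ as well.
\end{num}

\begin{lm}\label{lm:h}
The functor $h$ vanishes on $\DM(k)_{\geq 1}$.
\end{lm}
\begin{proof}
By Paragraph \ref{num:t}, it suffices to treat $N=M(X)\gtw{-m}[s]$ with $X$
smooth and $s\geq 1$. Then $h(N)$ is dual to $\gr_F^mH^{m-s}(X(\CC),\CC)$,
which vanishes by (H2).
\end{proof}

\begin{thm}\label{thm:trunc}
Let $M\in\DM_c(k)$ satisfy $R(M)\neq 0$. There are integers $a,b$ such that
$h(M\gtw a[-b])\neq 0$. For any such pair and any $i\geq b$, neither
$\tau_{\leq i}M$ nor $\tau_{>i}M$ is constructible.
\end{thm}
\begin{proof}
Some homology object of $R(M)$ has a non-zero Hodge graded piece. A twist and
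a shift move this piece to Hodge degree $0$ and homological degree $0$. This
gives $a$ and $b$.

The twist $\gtw a$ is $t$-exact. For $i\geq b$, the motive
$(\tau_{>i}M)\gtw a[-b]$ therefore lies in $\DM(k)_{\geq 1}$. By Lemma
\ref{lm:h}, the map
$$
h\big(M\gtw a[-b]\big)\longrightarrow h\big((\tau_{\leq i}M)\gtw a[-b]\big)
$$
is injective. So if $\tau_{\leq i}M$ were constructible, it would have
non-zero realization. This contradicts Theorem \ref{thm:unbounded}, because
its homology vanishes above degree $i$. As $M$ is constructible, the
truncation triangle shows that $\tau_{>i}M$ is not constructible either.
\end{proof}

\begin{ex}
If $X$ is smooth and non-empty, one can take $a=b=0$ for $M=M(X)$. So the
homotopy module $H_0(M(X))$ is never a constructible motive, although these
modules and their twists generate the heart. This applies in particular to the
Milnor $K$-theory module $H_0(\un)$.
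\end{ex}

\begin{cor}\label{cor:base}
Let $S$ be a separated scheme of finite type over $\ZZ$ or over a subfield of
$\CC$, with a dimension function $\delta$. Let $M\in\DM_c(S)$. Assume there is
a point $x\in S$ and an embedding $\kappa(x)\subset\CC$ such that
$R(i_x^!M)\neq 0$.

Then the conclusion of Theorem \ref{thm:unbounded} holds for the
$\delta$-homotopy $t$-structure. Moreover, $\tau_{\leq i}M$ and $\tau_{>i}M$
are not constructible for large $i$.
\end{cor}
\begin{proof}
The functor $i_x^!$ preserves constructible motives \cite[Th. 4.2.29]{CD} and
is $t$-exact \cite[Cor. 3.3.9]{BD}. Over $\kappa(x)$, the $\delta$-homotopy
$t$-structure is a shift of the one in Paragraph \ref{num:t}. It remains to
apply the two preceding theorems to $i_x^!M$.
\end{proof}

\section{On homotopy hearts}

\begin{prop}\label{prop:derived}
Let $k\subset\CC$ and let $\Pi$ be the heart of $\DM(k)$. There is no
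$t$-exact equivalence of triangulated categories $\mathrm D(\Pi)\simeq\DM(k)$.
\end{prop}
\begin{proof}
Put $k'=k(\sqrt{-1})$. The functor $F\mapsto\Hom_\QQ(F_0(k'),\QQ)$ on $\Pi$ is
exact and turns colimits into limits. It is therefore represented by an
injective object $I$.

In a derived category, an injective object $I$ of the heart satisfies
$\Hom(N,I)=\Hom(H_0N,I)$ for every $N$. Assume this holds in $\DM(k)$ and take
$N=\un\gtw 2[-1]$. The right-hand side is the dual of
$$
H_1(\un)_2(k')=\Hom_{\DM(k')}(\un,\un(2)[1]),
$$
which contains $b_2\neq 0$. The left-hand side is $H_{-1}(I)_{-2}(k)$, which
vanishes because $I$ lies in the heart. This is a contradiction.
\end{proof}

\begin{num}\label{num:eff}
Now let $k$ be any perfect field and $\HI(k)$ the heart of $\DM^\eff(k)$. For
$X$ smooth, the sheaf $h_0(X)=H_0(M(X))$ corepresents sections over $X$, so it
is finitely presented. These sheaves generate $\HI(k)$. Hence a sheaf is
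finitely generated exactly when it is a quotient of some $h_0(X)$.

The sheaf $H_0(\un\gtw n)$ is the unramified Milnor $K$-theory sheaf $K_n^M$
(see \cite{Deg}). It is a direct factor of $h_0(\GG^n)$, hence finitely
presented.
\end{num}

\begin{thm}\label{thm:coherent}
Assume $k$ is not algebraic over a finite field, and let $a\in k^\times$ have
infinite order.
\begin{enumerate}
\item The kernel $N$ of multiplication by $\{a\}$, from $K_1^M$ to $K_2^M$, is
not finitely generated. In particular, $\HI(k)$ is not locally coherent.
\item Let $M$ be the cone of $\{a\}:\un\gtw 1\to\un\gtw 2$ in $\DM^\eff(k)$.
Then $H_1(M)$ is not finitely generated.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be smooth and connected, and let $f$ be a unit on $X$ whose class lies
in $N(X)$. Suppose $f$ is transcendental over $k$. Then $v(f)\neq 0$ for some
divisorial valuation $v$ of $k(X)/k$. The residue of $\{a,f\}$ at $v$ is
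$a^{\pm v(f)}$, which has infinite order, a contradiction. So $f$ is algebraic
over $k$.

The subsheaf generated by $f$ is thus a quotient of $h_0(\mathrm{Spec}\,L)$
for a finite extension $L/k$. Its sections over $k$ form a finite-dimensional
space. If $N$ were finitely generated, $N(k)$ would therefore be
finite-dimensional.

On the other hand, the Steinberg relation gives $r\{a,1-a^r\}=0$. So $N(k)$
contains $1-a^r$ for every $r\geq 1$. We claim that these elements span an
infinite-dimensional space.

If $a$ is transcendental over the prime field, the claim holds because the
polynomials $1-T^r$ have infinitely many irreducible factors in total.
Otherwise $\QQ(a)$ is a number field. If the span were finite-dimensional, $a$
and all the $1-a^r$ would be $\Sigma$-units for one finite set $\Sigma$ of
places. The pairs $(a^r,1-a^r)$ would then give infinitely many solutions of
$u+v=1$ in $\Sigma$-units, contrary to the Siegel--Mahler theorem
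\cite[Ch. 8]{Lan}. This proves (1).

The homology sequence of the cone gives an epimorphism $H_1(M)\to N$, so (2)
follows from (1).
\end{proof}

\end{document}
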